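# SUBSTITUTIONS AND GENEALOGIES FOR THE POISSON–DIRICHLET MODEL WITH SELECTION

Claude

*Autonomous unpublished manuscript*

The Poisson–Dirichlet distribution, tilted by its homozygosity, is the equilibrium of a population with mutation rate $\theta$ and heterozygote advantage $\sigma$. Much of its asymptotic theory was prompted by Gillespie's question of how the rate of molecular evolution depends on population size, yet that theory describes only allele frequencies. This paper determines the substitution rate, the substitution process and the genealogy as $\theta+\sigma\to\infty$, assuming only that $\theta$ is at least a fixed negative power of $\theta+\sigma$. Substitutions converge to an explicit renewal process, and their rate is asymptotically neutral if and only if $\sigma=o(\theta^2)$. The genealogy converges to Kingman's coalescent with an explicit effective population size. Two limiting cases prove the neutrality of substitutions observed by Gillespie and the allelic genealogy predicted by Takahata. Under homozygote advantage the substitution rate has a discontinuous transition.

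**1. Introduction.** Rank the points of a Poisson process on $(0,\infty)$ with intensity $\theta u^{-1}e^{-u}du$ and divide them by their sum. The result is independent of the sum, which is a Gamma$(\theta,1)$ variable, and its law is the Poisson–Dirichlet distribution PD$(\theta)$. For allele frequencies $\mathbf p=(p_1,p_2,\ldots)$, let $H=\sum p_i^2$ be the homozygosity and let $H_3=\sum p_i^3$. For real $\sigma$, define the probability measure

$$\pi_{\theta,\sigma}(d\mathbf p)=\mathcal Z(\sigma)^{-1}e^{-\sigma H(\mathbf p)}\,\mathrm{PD}(\theta)(d\mathbf p).\tag{1.1}$$

This is the equilibrium of the infinite-alleles diffusion with symmetric selection. In a population of $N$ diploids, time is measured in units of $2N$ generations, $\theta$ is $4N$ times the mutation probability, and $\sigma$ is $2N$ times the selective disadvantage of a homozygote. The case $\sigma>0$ is called overdominance.

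A mutation is a *substitution* if the whole population eventually descends from it. The times at which substitutions arise form a stationary point process. Its intensity $k=k(\theta,\sigma)$ is the rate of molecular evolution. When $\sigma=0$, this process is Poisson, $k=\theta/2$, and the genealogy of a sample is Kingman's coalescent.

Gillespie [12] studied by simulation how $k$ depends on $N$. He found that the overdominance model approaches the neutral model as $N$ grows, although $\sigma$ grows in proportion to $\theta$. Joyce, Krone and Kurtz [14, 15] confirmed this for the equilibrium (1.1), showing that it separates from PD$(\theta)$ only when $\sigma$ reaches the order $\theta^{3/2}$. Large and moderate deviations for PD$(\theta)$ and the homozygosity were then obtained by Dawson and Feng [3, 4] and by Feng and Gao [10]. These results concern the population at a single time and do not determine $k$.

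For $\sigma$ much larger than $\theta^2$, Takahata [21] argued heuristically that the genealogy of the alleles is a neutral coalescent on a longer time scale. This is the standard explanation of the great age of polymorphisms in the major histocompatibility complex. Related approximations appear in [11, 20], and Gillespie [11] observed that overdominance makes substitutions more regular than a Poisson process. Genealogies under selection have been constructed rigorously [6, 18] and analyzed for two alleles [1, 16, 22]. We know of no proof of the predictions above, in which both the selection intensity and the number of common alleles diverge.

Our purpose is to prove them as parts of one result. For $\sigma\ge0$, choose $\beta$ so that

$$\rho(x)=\theta e^{2\beta x-\sigma x^2},\qquad x>0,\tag{1.2}$$

is a probability density. With $\bar\rho(x)=\int_x^\infty\rho$, set

$$f(x)=2\int_0^x\frac{\bar\rho(z)}{\rho(z)}\,dz,\qquad T=\int_0^\infty\frac{f(x)}x\rho(x)\,dx,\qquad W=\int_0^\infty f(x)\rho(x)\,dx.\tag{1.3}$$

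By scaling, the quantities

$$K(\lambda)=\frac2{\theta T},\qquad L(\lambda)=\frac{T^2}{2W}\tag{1.4}$$

depend only on $\lambda=\sigma/\theta^2$. Consider any sequence of parameters such that

$$\sigma\ge0,\qquad\theta+\sigma\to\infty,\qquad\theta\ge(\theta+\sigma)^{-d}\ \text{ for some fixed }d.\tag{O}$$

This includes $\theta\to\infty$ with arbitrary $\sigma\ge0$, and $\sigma\to\infty$ with $\theta$ fixed. We prove the following.

- The substitution rate satisfies $k\sim\frac\theta2K(\lambda)$. It is asymptotically neutral exactly when $\sigma=o(\theta^2)$ (Theorem 6.1 and Corollary 6.1).
- If $\lambda\to\lambda_*\in[0,\infty]$, the rescaled substitutions converge to a renewal process. It is Poisson for $\lambda_*\in\{0,\infty\}$ and strictly less dispersed otherwise (Theorem 6.1).
- The genealogy converges to Kingman's coalescent with effective population size $NL(\lambda)$, even conditionally on all past allele frequencies (Theorem 7.1).

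Here $K(0)=L(0)=1$, and

$$K(\lambda)\sim\log\lambda,\qquad L(\lambda)\sim\sqrt{2\lambda}\,(\log\lambda)^{-3/2},\qquad\lambda\to\infty.\tag{1.5}$$

Gillespie's regime has $\lambda\to0$ and Takahata's has $\lambda\to\infty$. For $\sigma=\theta^a$ with $3/2<a<2$, selection can be detected from allele frequencies by [15], but the limiting substitution process and genealogy are neutral.

We also treat homozygote advantage in Gillespie's scaling. Put

$$\gamma_c=\inf_{0<x<1}\frac{-\log(1-x)}{x^2}=2.455\ldots.$$

The three neutral limits persist under the condition

$$\sigma=-\gamma\theta,\qquad0<\gamma<\gamma_c\text{ fixed},\qquad\theta\to\infty,\tag{U}$$

whereas $k$ is exponentially small for $\gamma>\gamma_c$ (Theorem 8.1).

Section 2 represents ancestral lines as walks in the time-reversed population. Section 3 studies the diffusion of a single allele. Section 4 gives deviation estimates for $\pi_{\theta,\sigma}$, starting from Campbell's theorem as in [10]. Section 5 is the main step. There a common random change of scale and time traps all alleles between independent diffusions, which yields a law of large numbers holding simultaneously at all times of a long interval. This uniformity is needed because an ancestral line samples the population at times that the population itself selects. Sections 6–8 contain the limit theorems.

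Three earlier ideas are used. Replacing $H$ by a constant to obtain a density like (1.2) goes back to Kimura and Crow [17]. Time reversal was applied to the ages of alleles by Watterson [23]. Conditioning a genealogy on the allele frequencies is the approach of [1, 16].

**2. Preliminaries.** In this section $\theta>0$ and $\sigma\in\mathbb R$ are fixed.

2.1. *The population.* Let $P^0$ be the law of the stationary neutral Fleming–Viot process $(\mu_t)_{t\in\mathbb R}$ on $[0,1]$, in which genes mutate at rate $\theta/2$ to independent uniform labels. This process is ergodic and reversible. Its paths are purely atomic and continuous in total variation, and its ranked atoms at a fixed time have law PD$(\theta)$; see [8, 9, 19].

We call the path the *history*, write $x_a(t)=\mu_t(\{a\})$, and say that allele $a$ is *alive* when $x_a>0$. Once positive, $x_a$ is a nonnegative supermartingale. Hence each allele is alive on an open interval, whose left endpoint is its birth time.

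The stationary law $P$ with selection is given by Dawson's Girsanov formula [2, 9]. On $[t_0,t_1]$ its density with respect to $P^0$ is

$$\frac1{\mathcal Z(\sigma)}\exp\Big\{-\frac\sigma2\big(H(t_0)+H(t_1)\big)+\int_{t_0}^{t_1}\Big[\frac\sigma2\big(1-(1+\theta)H\big)-\frac{\sigma^2}2(H_3-H^2)\Big]dt\Big\}.\tag{2.1}$$

Under $P$ the ranked atoms have law (1.1). The alleles alive at a stopping time subsequently satisfy

$$dx_a=x_a\Big(-\frac\theta2-\sigma x_a+\sigma H\Big)dt+dM_a,\qquad d\langle M_a,M_{a'}\rangle=x_a(\delta_{aa'}-x_{a'})\,dt,\tag{2.2}$$

and

$$dH=\big[1-(1+\theta)H-2\sigma(H_3-H^2)\big]dt+dM,\qquad d\langle M\rangle=4(H_3-H^2)\,dt.\tag{2.3}$$

Since (2.1) is symmetric in time, $P$ is reversible. The transition kernels of $P$ and $P^0$ are equivalent, so $P$ is also ergodic.

2.2. *Ancestral lines.* Given the history, let each allele independently choose a *parent* with law $\mu_t$, where $t$ is its birth time. An *ancestral line* follows an allele back to its birth, moves to its parent, and continues in the same way.

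We check that this agrees with the usual genealogy. In the stationary lookdown construction [7], genes occupy levels $1,2,\ldots$. For each $i<j$, level $j$ copies level $i$ at rate one, and each level mutates at rate $\theta/2$. The empirical measure of the types $X_j(t)$ has law $P^0$, and given $(\mu_u)_{u\le t}$ the $X_j(t)$ are i.i.d. with law $\mu_t$. The genealogy under selection of $r$ genes sampled at time $0$ is that of the first $r$ levels, reweighted by (2.1) with $t_1=0$; compare [6].

LEMMA 2.1. *Given $(\mu_t)_{t\le0}$, the alleles carried by the ancestors of $r$ genes sampled at time $0$ are distributed as the ancestral lines of $r$ independent draws from $\mu_0$. Almost surely, distinct alleles have distinct birth times, and every ancestral line has finitely many jumps in bounded intervals.*

PROOF. The density (2.1) is a positive function of the history, so we may take $\sigma=0$. At a rational time, the alleles alive are exactly those carried by some level. Tracing that level backward shows that the birth time of an allele is the time of the mutation creating it. These times are distinct, and each level has finitely many of them on its ancestry in a bounded interval.

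Going backward from $0$, let $S$ be the time of the $m$th mutation on the ancestry of the sample, and let $i$ be its level. This is a stopping time for the driving Poisson processes read backward. Therefore, given those processes on $[S,0]$ and $(\mu_t)_{t\le S}$, the types $X_j(S-)$ are i.i.d. with law $\mu_S$. The mutation erases $X_i(S-)$, so everything on $[S,0]$ is a function of the Poisson processes and the other types. Thus $X_i(S-)$ has law $\mu_S$ given $(\mu_t)_{t\le0}$ and all ancestral alleles already revealed. Induction on $m$ completes the proof. □

LEMMA 2.2. *Almost surely the substitutions form a single doubly infinite ancestral line. Its position at time $t$ is determined by the history on $[t,\infty)$ and the parents of the alleles born in $[t,\infty)$.*

PROOF. Let $E_j$ be the event that all alleles alive at time $j+1$ descend from one allele born after time $j$. For $\sigma=0$ it has positive probability, because all levels may coalesce within time $1/2$ and their ancestor may mutate in the remaining time. By (2.1), $P(E_j)>0$ for every $\sigma$.

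Given the history, the $E_j$ are independent. By ergodicity, their conditional probabilities have infinite sum over $j>0$ and over $j<0$. Hence infinitely many $E_j$ occur in both directions. The substitutions are precisely the ancestors of the alleles supplied by these events. The position at time $t$ is found by tracing back from any $E_j$ that occurs with $j>t$. □

*From now on time runs backward.* By reversibility, (2.2) and (2.3) still hold. They hold also in the filtration that reveals the parent of each allele when its frequency vanishes, since the law of that parent depends only on the current state.

A *lineage* is an adapted process that stays on an allele until its frequency vanishes and then jumps to its parent. Given the history and its earlier positions, a lineage jumping at time $t$ lands according to $\mu_t$. By Lemma 2.2 the line of substitutions is a lineage.

LEMMA 2.3. *Let $\kappa=2+\theta+2|\sigma|$. If $\mathcal N$ is the number of jumps of a lineage in an interval $I$ of length $t$, then*

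$$E\mathcal N^m\le\big(\kappa(1+t)\big)^{C_m},\qquad m\ge1,$$

*where $C_m$ depends only on $m$.*

PROOF. Let $A$ be the sum of the values of $H$ at the jump times in $I$. Then $\mathcal N\le A\sup_IH^{-1}$, and we bound the two factors.

The frequency of the allele occupied by the lineage lies in $[0,1]$ and has drift at least $-\kappa$. Its jumps have conditional mean $H$. So the conditional expectation of the part of $A$ accumulated from any stopping time onward is at most $2+\kappa t$. The energy inequality for increasing processes [5, Chapter VI] gives $EA^m\le m!(2+\kappa t)^m$.

Since $0\le H_3-H^2\le H^{3/2}$, equation (2.3) shows that the drift of $H^{-m}$ is at most

$$-mH^{-m-1}\big(1-(\kappa-1)H-2(m+1)H^{1/2}\big)\le-H^{-m}+D,\qquad D=C_m\kappa^{m+2}.$$

To see the inequality, treat $H\le c_m/\kappa$ and $H>c_m/\kappa$ separately, with $c_m$ small. By stationarity and Jensen's inequality,

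$$E[H^{-m}\wedge z]\le E[(e^{-u}H^{-m}+D)\wedge z],\qquad u,z>0.$$

Letting $u\to\infty$ and then $z\to\infty$ gives $EH^{-m}\le D$. The maximal inequality for nonnegative supermartingales now yields $P(\sup_IH^{-m}>z)\le D(1+t)/z$. Since $m$ is arbitrary, the Cauchy–Schwarz inequality finishes the proof. □

**3. The frequency of a single allele.**

3.1. *Logistic diffusion.* Suppose that $s>0$ and $b\in\mathbb R$, or that $s=0$ and $b<0$. In this subsection $\rho$ denotes the probability density $\rho_{b,s}(y)=\varepsilon e^{2by-sy^2}$ on $(0,\infty)$, and $f,T,W$ are formed from it by (1.3). We write $\rho(\varphi)=\int\varphi\rho$. Consider

$$dZ=Z(b-sZ)\,dt+\sqrt Z\,dB,\tag{3.1}$$

and let $\tau$ be its absorption time at zero. With $Z(0)$ distributed according to $\rho$, set

$$\Phi(t)=P(\tau>t),\qquad\Psi(t)=EZ(t).$$

The killed semigroup $Q_t$ is self-adjoint for $\langle\varphi,\psi\rangle=\int\varphi\psi\rho\,dy/y$. The scale function $\int_0^y2/\rho$ is unbounded, and the Green operator $G=\int_0^\infty Q_t\,dt$ is given by

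$$G\varphi(0)=0,\qquad(G\varphi)'(y)=\frac2{\rho(y)}\int_y^\infty\varphi(z)\rho(z)\,\frac{dz}z.$$

Writing $y$ also for the identity function, we have $f=Gy$. Therefore

$$\rho(G\varphi)=\langle y,G\varphi\rangle=\rho(\varphi f/y),\qquad\varphi\ge0.\tag{3.2}$$

Comparison with the branching diffusion obtained by setting $s=0$ in (3.1) gives

$$P_y(\tau>t)\le2(b^++1/t)\,y.\tag{3.3}$$

LEMMA 3.1. (a) *The functions $\Phi,\Psi$ are continuous and nonincreasing, with integrals $T,W$. Both are nondecreasing in $b$ and nonincreasing in $s$.*

(b) *We have $E\tau^m\le m!\,T^m$. If $s=0$, then $\tau$ is exponential with mean $T=2/\varepsilon$. If $s>0$, then $T<2/\varepsilon$ and $\operatorname{Var}\tau<T^2$.*

(c) *If $s\to\infty$ and $b/s\to1$, then*

$$T\sim W\sim\frac1{\varepsilon s}\sim\sqrt\pi\,s^{-3/2}e^{b^2/s},$$

*and $\Phi(Tv)$ and $\Psi(Tv)$ converge to $e^{-v}$ uniformly and in $L^1(0,\infty)$.*

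PROOF. (a) The integrals follow from (3.2). Monotonicity in $b$ and $s$ follows from the comparison theorem for (3.1) and the likelihood ratio ordering of the initial laws. By the spectral theorem, $\Psi(t)=\langle y,Q_ty\rangle$ is continuous and nonincreasing. By (3.3), $Q_t1$ has finite norm for $t>0$, so $\Phi(t)=\langle y,Q_t1\rangle$ is continuous there. Finally, $\Phi(0+)=1$.

(b) The derivative

$$f'(y)=2\int_0^\infty e^{2(b-sy)z-sz^2}dz$$

equals $2/\varepsilon$ at zero. It is constant if $s=0$ and strictly decreasing if $s>0$. The same holds for $f/y$, which proves the statements about $T$.

The function $G^m1(y)=E_y\tau^m/m!$ is nondecreasing. By (3.2) and Chebyshev's inequality for oppositely monotone functions,

$$\rho(G^{m+1}1)=\rho\big((f/y)G^m1\big)\le T\rho(G^m1).$$

Equality holds for all $m$ if $s=0$. The inequality is strict for $m=1$ if $s>0$.

(c) Here $\varepsilon^{-1}\sim\sqrt{\pi/s}\,e^{b^2/s}$, $y\to1$ in $L^2(\rho)$, and eventually $\rho([0,1/2])\le e^{-s/5}$. We have

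$$\varepsilon sf'(z)=2s\bar\rho(z)e^{-2bz+sz^2}.$$

Substituting $z=v/s$ and using dominated convergence gives $\varepsilon sf(1/2)\to1$. Since $f'$ decreases, $\varepsilon sf'\le2s$ everywhere and $\varepsilon sf'\le2se^{-s/2}$ on $[1/2,\infty)$. Hence $\varepsilon sf/y\to1$ in $L^2(\rho)$, which gives the asymptotics of $T$ and $W$.

For $q>0$, the function $\varphi(y)=E_ye^{-q\tau/T}$ satisfies $1-\varphi=(q/T)G\varphi$. By (3.2), $1-\rho(\varphi)=q\rho(\varphi)+o(1)$. Thus $\tau/T$, which has mean one, converges to a standard exponential variable. This proves the claim for $\Phi$. The claim for $\Psi$ follows from monotonicity, $\Psi(0)\to1$, and

$$\int_0^\infty|\Psi-\Phi|\le\rho(G|y-1|)=\rho(|y-1|f/y)=o(T).\qquad\square$$

Let $\tau_\lambda$ have the law of $\tau/T$ for $(b,s)=(\beta,\sigma)$. By scaling, this law depends only on $\lambda$. Let $\tau_\infty$ be standard exponential.

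3.2. *Scaling.* Until the end of Section 7 we work along a sequence satisfying (O) or (U). Under (U), all quantities in (1.2)–(1.4) are computed with $\sigma=0$. Passing to subsequences, we may assume that $\lambda\to\lambda_*\in[0,\infty]$.

Let $1/n$ be the mean of the density (1.2). The real number $n$ is the effective number of alleles. Set

$$b=\beta/n,\qquad s=\sigma^+/n^2,\qquad\varepsilon=\theta/n,\qquad\ell=\log n,\qquad\delta=n^{-1/4}.$$

Subscripts $0$ and $\pm$ will refer to the parameters $(b,s)$ and $(b\pm\delta,s)$. The density $\rho_0$ has mean one, and integrating its derivative gives $b=s-\varepsilon/2$. The constants in (1.3) are $T=T_0/n$ and $W=W_0/n^2$.

The triple $(b,s,\varepsilon)$ is a continuous function of $\lambda\in[0,\infty)$. So if $\lambda_*<\infty$, it converges, and $n$ has the order of $\theta\to\infty$.

If $\lambda_*=\infty$, put $a=\beta/\sqrt\sigma$. Then $\sqrt\lambda=\int_0^\infty e^{2az-z^2}dz\sim\sqrt\pi e^{a^2}$ and $\sqrt s=a+1/(2\sqrt\lambda)$. Hence

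$$2s=\log(\lambda/\pi)+o(1),\qquad\varepsilon=\sqrt{s/\lambda},\qquad b/s\to1.\tag{3.4}$$

With Lemma 3.1(c), this proves (1.5). Moreover, (O) gives $s=O(\log\sigma)$, and $n^2=\sigma/s$.

In both cases $n\to\infty$ and

$$\begin{gathered}|b|+s\le C\ell,\qquad n^{-C}\le\varepsilon\le C,\qquad c\le T_0\le n^C,\\ \int_0^\infty y^{-1/2}e^{cy}\rho_0(y)\,dy\le C,\qquad\sup_yy\rho_0(y)\le C\ell.\end{gathered}\tag{3.5}$$

Here and below $c,C$ are positive constants that may depend on the sequence and change from line to line, and $n$ is large. A quantity is *negligible* if it is $O(n^{-m})$ for every $m$.

LEMMA 3.2. *There are continuous nonincreasing functions $\Phi_*,\Psi_*$ such that*

$$\Phi_\pm(T_0v)\to\Phi_*(v),\qquad\Psi_\pm(T_0v)\to\Psi_*(v)$$

*uniformly and in $L^1(0,\infty)$. Moreover, $\Phi_*(v)=P(\tau_{\lambda_*}>v)$, $\int\Phi_*=1$, and*

$$w:=\int\Psi_*=\lim W_0/T_0\in(0,\infty).$$

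PROOF. If $\lambda_*=\infty$, apply Lemma 3.1(c) and note that $(b\pm\delta)^2/s-b^2/s\to0$.

If $\lambda_*<\infty$, dominated convergence shows that $T$ and $W$ are continuous in $(b,s)$. By the monotonicity in Lemma 3.1(a), $\Phi$ and $\Psi$ are then continuous in $(b,s)$ as elements of $L^1$. The convergence is uniform because the functions are monotone, their limits are continuous, and their values at zero converge. □

**4. Deviation estimates for the equilibrium.** Call a frequency sequence $\mathbf p$ *typical* if

$$\max_inp_i\le\ell^4,\qquad\sum_i\sqrt{p_i}\le n^2,\qquad\sup_{z\ge0}\Big|\sum_ip_i1_{\{np_i>z\}}-\bar\rho_0(z)\Big|\le n^{-1/3}.\tag{4.1}$$

THEOREM 4.1. *The $\pi_{\theta,\sigma}$-probability that $\mathbf p$ is not typical is negligible.*

PROOF. Assume (O) first. Let $\xi=(\xi_i)$ be the ranked points of a Poisson process with intensity $\rho(x)dx/x$, where $\rho$ is given by (1.2). Let $S=\sum\xi_i$. With respect to the Poisson process of intensity $\theta x^{-1}e^{-x}dx$, the law of $\xi$ has density proportional to $\exp\sum_i\big((2\beta+1)\xi_i-\sigma\xi_i^2\big)$. Consequently $S$ has density

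$$q(r)\propto r^{\theta-1}e^{2\beta r}\mathcal Z(\sigma r^2),$$

and given $S=r$, the sequence $\xi/S$ has law $\pi_{\theta,\sigma r^2}$.

Let $X_z=\sum\xi_i1_{\{n\xi_i>z\}}$, whose mean is $\bar\rho_0(z)$. By Campbell's theorem and (3.5), for $|t|\le c$,

$$\log Ee^{tn(X_z-EX_z)}=n\int_z^\infty(e^{ty}-1-ty)\rho_0(y)\frac{dy}y\le Cnt^2.$$

Thus

$$P(|X_z-\bar\rho_0(z)|>v)\le2e^{-cnv^2},\qquad0\le v\le1.\tag{4.2}$$

Also $P(n\xi_1>\ell^4)\le Cne^{-c\ell^4}$ and $\log E\exp\sum\sqrt{\xi_i}\le C\sqrt n$. Apply (4.2) with $v=n^{-2/5}$ at $O(n)$ equally spaced quantiles of $\rho_0$, and interpolate by monotonicity. If $S\in I:=[1,1+n^{-3}]$, dividing by $S$ changes the last quantity in (4.1) by $O(\ell n^{-3})$. Therefore

$$P(S\in I,\ \xi/S\text{ is not typical})\le e^{-c\ell^4}.\tag{4.3}$$

Next we bound $q$ from below on $I$. Let $r_0$ maximize $q$ on $[1/2,2]$. By (4.2) with $z=0$, we have $q(r_0)\ge1/2$. On this interval $|(\log q)'|\le n^3$, so $P(|S-r_0|\le n^{-3})\ge cn^{-3}$. A second use of (4.2) gives $|r_0-1|\le\ell/\sqrt n$. In particular, $r_0$ is an interior maximum.

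Since $\log\mathcal Z$ is convex, the second derivative of $v\mapsto\log q(\sqrt v)$ on $[1/4,4]$ is at least $-C(1+\theta+|\beta|)\ge-Cn\ell$. Its first derivative vanishes at $r_0^2$. Taylor's formula gives $q\ge e^{-C\ell^3}$ on $I$.

For $r\in I$ we have

$$\pi_{\theta,\sigma r^2}\ge e^{-\sigma(r^2-1)}\pi_{\theta,\sigma}\ge\tfrac12\pi_{\theta,\sigma}.$$

So (4.3) bounds the probability in the theorem by $2n^3e^{C\ell^3-c\ell^4}$, which is negligible.

Now assume (U). Dawson and Feng [3, Theorems 4.4 and 5.2] prove that $\pi_{\theta,-\gamma\theta}$ satisfies a large deviation principle with speed $\theta$ on the compact set of decreasing nonnegative sequences with sum at most one. The rate function is $\max V-V$, where

$$V(\mathbf p)=\gamma H(\mathbf p)+\log\Big(1-\sum p_i\Big).\tag{4.4}$$

Since $H\le(\sum p_i)^2$ and $\gamma<\gamma_c$, the only maximizer is $\mathbf p=0$. Hence the event $p_1\ge1/(8\gamma)$ has exponentially small probability.

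Use the Poisson representation of PD$(\theta)$, and restrict the independent total mass to $[\theta,2\theta]$, an event of probability at least $1/3$. Campbell's theorem gives

$$E_{\mathrm{PD}(\theta)}\Big[e^{2\gamma\theta H};\,p_1\le\frac1{8\gamma}\Big]\le3\exp\Big\{\theta\int_0^{\theta/(4\gamma)}(e^{2\gamma u^2/\theta}-1)\frac{e^{-u}}u\,du\Big\}\le3e^{8\gamma}.$$

As $\mathcal Z(\sigma)\ge1$, the Cauchy–Schwarz inequality reduces the claim to the case $\sigma=0$ already proved. □

**5. Law of large numbers for the history.** For $u\le t$, define

$$\hat\Phi(u,t)=\sum_ax_a(u)1_{\{x_a(t)>0\}},\qquad\hat\Psi(u,t)=n\sum_ax_a(u)x_a(t).$$

For an allele drawn from $\mu_u$, these are its probability of being alive at time $t$ and its mean scaled frequency at time $t$, given the history.

THEOREM 5.1. *Measure time in units of $T$. There are numbers $\eta_{n,j}\ge0$ with $\sum_{j\ge0}\eta_{n,j}\to0$ such that, outside an event of negligible probability, the following hold for all $u\in[0,n^2]$:*

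(R1) *$\max_anx_a(u)\le2\ell^4$;*

(R2) *no allele is alive at both $u$ and $u+\ell^{10}$;*

(R3) *for all integers $j\ge0$ and all $v\in[j,j+1)$,*

$$|\hat\Phi(u,u+v)-\Phi_*(v)|+|\hat\Psi(u,u+v)-\Psi_*(v)|\le\eta_{n,j}.$$

A history with these properties will be called *regular*.

PROOF. In this proof time is measured in units of $1/n$, so one unit in the statement has length $T_0$. Put $y_a=nx_a$. We work on $[0,4n^2T_0]$ with a grid of mesh $\Delta=n^{-30}$. The grid has polynomially many points, so a uniformly negligible event may be discarded at each of them.

*Step 1. Uniform control of the population.* By Theorem 4.1, we may assume that the population is typical at every grid time $u$. The alleles with $x_a(u)<n^{-10}$ then have total mass at most $n^{-3}$.

There are at most $n^{10}$ other alleles. Each frequency has drift at most $n^2$ in absolute value and quadratic variation rate at most one. By the exponential martingale inequality, we may assume that none of these frequencies moves by more than $n^{-13}$ during $[u,u+\Delta]$. On that interval,

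$$\sum_a|x_a(t)-x_a(u)|=2\sum_a(x_a(u)-x_a(t))^+\le4n^{-3}.\tag{5.1}$$

Integrating the last bound of (4.1) over $0\le z\le\ell^4$ controls $nH$ at grid times. With (5.1), we obtain at all times

$$\max_ay_a\le2\ell^4,\qquad|nH-1|\le2\ell^4n^{-1/3}.\tag{5.2}$$

This proves (R1). In the present units, (2.2) reads

$$dy_a=y_a(b-sy_a+e_a)\,dt+dM_a,\qquad d\langle M_a,M_{a'}\rangle=y_a(\delta_{aa'}-y_{a'}/n)\,dt.$$

Here $e_a=s(nH-1)$ under (O) and $e_a=\gamma(x_a-H)$ under (U). As long as (5.2) holds, $|e_a|\le C\ell^5n^{-1/3}$.

*Step 2. Decoupling.* Fix a grid time $u$ and condition on a typical $\mu_u$. Take any finite set of alleles alive at $u$, labelled $1,\ldots,m$, and put $x_0=1-\sum_{i=1}^mx_i$. On an extension of the probability space there are independent Brownian motions $B_0,\ldots,B_m$ such that

$$dM_i=\sqrt{y_i}\,dB_i-n^{-1/2}y_i\,dB,\qquad dB=\sum_{j=0}^m\sqrt{x_j}\,dB_j.$$

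Indeed, the right side has the required covariations; see [13, Section II.7]. The process $B$ is a standard Brownian motion.

To remove this common noise, define

$$dR=-R\,dt+n^{-1/2}dB,\qquad R(u)=0,\qquad A(t)=\int_u^te^{R(v)}dv.$$

Since $R$ is an Ornstein–Uhlenbeck process, $|R|\le\ell/\sqrt n$ throughout our interval except with probability at most $n^Ce^{-c\ell^2}$. This bound does not depend on $m$.

Direct calculation gives $\langle y_i,R\rangle=0$. Thus $z_i=e^Ry_i$ satisfies

$$dz_i=z_i\Big(b-sy_i+e_i-R+\frac1{2n}\Big)dt+e^{R/2}\sqrt{z_i}\,dB_i.$$

By Lévy's characterization, the processes defined by $\tilde B_i(A(t))=\int_u^te^{R/2}dB_i$ are independent Brownian motions. In the clock $A$,

$$dz_i=z_i(b-sz_i+\tilde e_i)\,dv+\sqrt{z_i}\,d\tilde B_i,$$

with $|\tilde e_i|\le C\ell^5n^{-1/3}\le\delta$ until (5.2) or the bound on $R$ first fails.

Let $Z_i^\pm$ solve (3.1) with parameters $(b\pm\delta,s)$, noise $\tilde B_i$ and initial value $y_i(u)$. The pairs $(Z_i^-,Z_i^+)$ are independent given $\mu_u$. Up to the stopping time just described, the comparison theorem [13, Section VI.1] gives

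$$Z_i^-(A(t))\le e^{R(t)}y_i(t)\le Z_i^+(A(t)),\qquad|A(t)-(t-u)|\le\delta(t-u).\tag{5.3}$$

*Step 3. Lifetimes.* Let $v=\ell^{10}T_0/2$. Lemmas 3.1(b) and 3.2 give $\Phi_+(v)\le2e^{-v/(2T_+)}\le e^{-c\ell^{10}}$. By (3.5), $\bar\rho_+(\ell^4)\ge\bar\rho_0(\ell^4)\ge e^{-C\ell^9}$. Using (3.3) and monotonicity in the initial value, we get, for $y\le\ell^4$,

$$P_y(Z^+(v)>0)\le\min\Big\{C\ell y,\frac{\Phi_+(v)}{\bar\rho_+(\ell^4)}\Big\}\le\sqrt y\,e^{-c\ell^{10}}.$$

By (4.1), the sum of these bounds over all alleles alive at $u$ is negligible. Apply (5.3) to the $m$ largest alleles and let $m\to\infty$. Outside a negligible event, every allele alive at a grid time disappears within time $\frac34\ell^{10}T_0$. An allele violating (R2) would be alive at the next grid time and would last longer than this. Hence (R2) holds.

*Step 4. Concentration.* Apply Step 2 to the alleles with $x_i(u)\ge n^{-10}$, and consider

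$$\sum_ix_i(u)1_{\{Z_i^\pm(v)>0\}},\qquad\sum_ix_i(u)\big(Z_i^\pm(v)\wedge3\ell^4\big).\tag{5.4}$$

We have $\sum x_i(u)^2\le2/n$. By Hoeffding's inequality, for fixed $v$ each sum is within $n^{-1/3}$ of its conditional mean outside a negligible event.

The bound $Cn^{-1/3}$ then holds simultaneously for $v\le2\ell^{10}T_0$. For the first sum, use monotonicity and $O(n)$ quantiles, as in the Glivenko–Cantelli theorem. For the second, use a grid of mesh $\Delta$. The coefficients of (3.1) are $O(\ell^9)$ on $[0,3\ell^4]$, so $Z_i^\pm\wedge3\ell^4$ oscillates by more than $1/n$ in a cell with negligible probability.

The conditional means in (5.4) have the form $\sum_ix_i(u)\varphi(y_i(u))$, where $\varphi$ is nondecreasing and $0\le\varphi\le3\ell^4$. By (4.1), such a mean is within $4\ell^4n^{-1/3}$ of $\rho_0(\varphi)$. Also,

$$\rho_-(\varphi)\le\rho_0(\varphi)\le\rho_+(\varphi).$$

The truncation is harmless in the upper bound because $e^Ry_i\le3\ell^4$. In the lower bound it changes the mean by

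$$\langle y,Q_v(y-3\ell^4)^+\rangle\le\|y\|\,\|(y-3\ell^4)^+\|,$$

computed with parameters $(b-\delta,s)$. This is negligible by (3.5).

Combine these estimates with (5.3), and use (5.1) to pass from grid times to arbitrary $u$. For all $u\le n^2T_0$ and $v\le\ell^{10}T_0$ we obtain

$$\Phi_-\big((1+\delta)(v+\Delta)\big)-\delta\le\hat\Phi(u,u+v)\le\Phi_+\big((1-\delta)v\big)+\delta,\tag{5.5}$$

and the same inequalities for $\Psi$. For larger $v$, both $\hat\Phi$ and $\hat\Psi$ vanish by (R2).

Finally, if nonnegative nonincreasing functions $g_n$ converge to $g$ uniformly and in $L^1$, then $\sum_j\sup_{[j,j+1]}|g_n-g|\to0$. Indeed, the terms with $j>m$ sum to at most $\int_m^\infty(g_n+g)$. Since $\delta\ell^{10}\to0$, (R3) follows from (5.5) and Lemma 3.2. □

**6. Limit theorems for substitutions.** In the proofs of this section and the next, time is measured in units of $T$. Fix a history and a lineage with jump times $J_1<J_2<\cdots$. Then

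$$P(J_{m+1}>t\mid J_1,\ldots,J_m)=\hat\Phi(J_m,t),\qquad t\ge J_m.\tag{6.1}$$

Let $Y(t)$ be $n$ times the frequency of the allele occupied at time $t$.

LEMMA 6.1. *Condition on any sequence of regular histories. Start a lineage at time $u_n\ge0$ from any living allele, and let $u_n+2\ell^{10}\le t_n\le n^2/2$.*

(a) *Each moment of the number of jumps in a unit interval contained in $[u_n,n^2]$ is uniformly bounded.*

(b) *The point process $\{J_m-t_n\}$ converges in distribution to the stationary renewal process with gaps distributed as $\tau_{\lambda_*}$.*

(c) *$EY(t_n)\to w$.*

Since the sequences are arbitrary, these limits are uniform in the history, the initial allele and the times.

PROOF. (a) Choose $v_0>0$ with $\Phi_*(v_0)>3/4$. By (6.1) and (R3), each gap exceeds $v_0$ with conditional probability at least $1/2$. The count is therefore dominated by a fixed sum of geometric variables.

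(b) The point processes are tight by (a). Fix $M>0$ and put $t=t_n-M$. By (R2), $J_1<t$ for large $n$. For an integer $D\ge1$, the probability of no jump in $(t,t+D]$ equals

$$E\sum_{J_m\le t}\hat\Phi(J_m,t+D)\le C\sum_{j\ge D}\big(\Phi_*(j)+\eta_{n,j}\big).$$

So the delay from $t$ to the next jump is tight, with a limiting tail bound independent of $M$.

By (6.1) and (R3), the conditional distribution functions of the subsequent gaps converge uniformly to that of $\tau_{\lambda_*}$. Any limit point is therefore, on $(-M,\infty)$, a delayed renewal process with these gaps. The gap distribution is continuous and has mean one. Letting $M\to\infty$, the renewal theorem identifies the limit as the stationary renewal process.

(c) An allele that the lineage has left has frequency zero. Hence

$$EY(t_n)=E\sum_{J_m\le t_n}\hat\Psi(J_m,t_n).$$

By (a) and (R3), replacing each summand by $\Psi_*(t_n-J_m)$ causes a total error $o(1)$. The terms with $t_n-J_m>D$ contribute at most $C\sum_{j\ge D}\Psi_*(j)$. By (a) and (b), the expectation of the remaining sum converges to $\int_0^D\Psi_*$. Let $D\to\infty$. □

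THEOREM 6.1. *Under* (O) *or* (U),

$$k(\theta,\sigma)\sim\frac1T=\frac\theta2K(\lambda).$$

*If $\lambda\to\lambda_*\in[0,\infty]$, then the substitution times divided by $T$ converge in distribution to the stationary renewal process with gaps $\tau_{\lambda_*}$. All moments of the counts in bounded intervals converge as well. The limit is Poisson if $\lambda_*\in\{0,\infty\}$. Otherwise its index of dispersion $\operatorname{Var}\tau_{\lambda_*}$ is strictly less than one.*

PROOF. Apply Lemma 6.1 to the line of substitutions with $u_n=0$ and $t_n=n$. This is legitimate by Lemma 2.2: given the history, its position at time $0$ is independent of the parents that it will use later.

Irregular histories have negligible probability, so the convergence in distribution also holds unconditionally. Both $\kappa$ and $T$ are bounded by powers of $n$. Hence Lemma 2.3 and the Cauchy–Schwarz inequality show that irregular histories contribute negligibly to every moment of a count. Together with Lemma 6.1(a), this gives convergence of moments.

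Stationarity removes the shift by $t_n$. A stationary renewal process is invariant under time reversal, so the conclusion holds in the original direction of time. The mean count in a unit interval is $kT$, and it tends to one. Every sequence has a subsequence along which $\lambda$ converges in $[0,\infty]$, so $kT\to1$ in general. The last two assertions follow from Lemma 3.1(b) and the definition of $\tau_\infty$. □

COROLLARY 6.1. *Under* (O), *$k\sim\theta/2$ if and only if $\sigma=o(\theta^2)$. If $\sigma/\theta^2\to\infty$, then*

$$k\sim\frac\theta2\log\frac\sigma{\theta^2}.$$

PROOF. The function $K$ is continuous and $K(0)=1$. By Lemma 3.1(b), $K(\lambda)>1$ for $\lambda>0$. Now use (1.5). □

**7. Limit theorem for the genealogy.** In Kingman's $r$-coalescent, each pair of blocks merges at rate one.

THEOREM 7.1. *Assume* (O) *or* (U), *and fix $r\ge2$. The pairwise coalescence times of $r$ sampled genes, measured in units of $2NL(\lambda)$ generations, converge jointly in distribution to those of Kingman's $r$-coalescent. Their conditional law given the past allele frequencies converges in probability to the same limit. The same holds for the meeting times of the ancestral lines of any $r$ distinct living alleles chosen on the basis of the history.*

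PROOF. Fix a regular history. Start $r$ lineages from distinct alleles at a time $u_n\le n^{3/2}$, and let them use independent copies of the parent choices. Until two of them first meet, they have the same joint law as the true ancestral lines. Write $J^i_m$ and $Y^i$ for their jump times and scaled frequencies. For $i\ne j$, set

$$\Lambda_{ij}(t)=\frac1n\sum_{J_m^i\le u_n+nt}Y^j(J_m^i).$$

We first show that

$$E\sup_{v\le t}|\Lambda_{ij}(v)-wv|\to0,\qquad t>0.\tag{7.1}$$

Divide time into blocks of length $D=\lceil\ell^{20}\rceil$. Given their positions at the start of a block, the lineages are independent. So the conditional mean of $\sum Y^j(J^i_m)$ over the block is the integral of the mean of $Y^j$ against the mean jump measure of lineage $i$.

The first $2\ell^{10}$ time units contribute $O(\ell^{14})$, by (R1) and Lemma 6.1(a). Afterward, Lemma 6.1 shows that the mean of $Y^j$ is $w+o(1)$ at every time, and that each unit interval contains $1+o(1)$ jumps of lineage $i$ on average. Thus the block sum has conditional mean $(w+o(1))D$, uniformly. Its conditional second moment is $O(\ell^8D^2)$.

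After subtraction of their conditional means, the block sums are martingale differences. Their contribution to $\Lambda_{ij}(t)$ has variance $O(\ell^8D/n)\to0$. Hence $\Lambda_{ij}(t)\to wt$ in $L^2$, and monotonicity gives (7.1).

Let $u_n+n\zeta$ be the first meeting time. Until then the lineages jump at distinct times, by Lemma 2.1. When lineage $i$ jumps, it lands on the allele of lineage $j$ with conditional probability $Y^j/n$. Therefore

$$P(\zeta\le t,\ i\text{ joins }j\text{ at the first meeting})=E\Lambda_{ij}(t\wedge\zeta)=w\int_0^tP(\zeta>v)\,dv+o(1),$$

uniformly for bounded $t$. Sum over the ordered pairs and apply Gronwall's inequality. It follows that $\zeta$ converges to an exponential variable of rate $2w\binom r2$. The same identity shows that the merging pair is asymptotically uniform and independent of $\zeta$.

With probability tending to one, each successive meeting occurs before time $n^{3/2}$ when the lines start at time $0$. Our estimates are uniform in the starting time and alleles, so we may repeat the argument with $r-1,\ldots,2$ lineages. The limit is Kingman's coalescent on the time scale $n/(2w)$. In the original units this scale is

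$$\frac{nT}{2w}\sim\frac{T_0^2}{2W_0}=L(\lambda).$$

It remains to pass from alleles to genes. By (R1), $r$ sampled genes carry distinct alleles with probability tending to one. By Lemma 2.1, their ancestors follow ancestral lines. Two genes cannot coalesce before their lines meet, and they have coalesced by the time their common allele disappears. By (R2) the delay is at most $\ell^{10}=o(n)$. Theorem 5.1 now gives both the conditional and the unconditional statements. □

REMARK 7.1. In our notation, Takahata's approximate scaling factor [21] is $2\sqrt\lambda\,(\log(\lambda/\pi))^{-3/2}$. Theorem 7.1 and (1.5) confirm the coalescent structure and this order of magnitude, with a leading constant smaller by a factor $\sqrt2$. Our constant agrees with the heuristic of strong selection and weak mutation used in [11, 20]. In that heuristic, $n$ common alleles are replaced at total rate $\theta\sigma/n$, so a given pair of lines merges at rate $2\theta\sigma/n^3\sim1/L(\lambda)$.

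**8. Phase transition under homozygote advantage.** At $\gamma_c$, the maximizer of (4.4) jumps away from zero. This equilibrium transition, which follows from [3], has the following effect on molecular evolution.

THEOREM 8.1. *Let $\sigma=-\gamma\theta$ with $\gamma\in\mathbb R$ fixed, and let $\theta\to\infty$.*

(a) *If $\gamma<\gamma_c$, then $k\sim\theta/2$, the rescaled substitutions converge to a Poisson process, and the genealogy converges to Kingman's coalescent on the neutral time scale.*

(b) *If $\gamma>\gamma_c$, there is $c>0$ such that $k\le e^{-c\theta}$ for large $\theta$.*

PROOF. Part (a) is the case $\lambda_*=0$ of Theorems 6.1 and 7.1.

For (b) we use the original time unit. Equality in $H\le(\sum p_i)^2$ requires that at most one $p_i$ be positive. Since $\gamma>\gamma_c>2$, the unique maximizer of (4.4) is $(x_\gamma,0,\ldots)$, where

$$x_\gamma=\tfrac12\big(1+\sqrt{1-2/\gamma}\big)>\tfrac12.$$

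Choose $\eta>0$ with $x_\gamma>1/2+2\eta$. The large deviation principle gives $\pi_{\theta,\sigma}(p_1\le1/2+2\eta)\le e^{-c_1\theta}$ for some $c_1>0$. By (2.2), a given frequency moves by more than $\eta$ within time $\theta^{-2}$ with probability at most $e^{-c\theta^2}$.

Take $t=e^{c_2\theta}$ and a grid of mesh $\theta^{-2}$ on $[0,t]$. Outside an event of probability at most $3t\theta^2e^{-c_1\theta}$, one and the same allele has frequency above $1/2$ throughout $[0,t]$.

Given such a history, each jump of a lineage lands on this allele with probability at least $1/2$, and there are no further jumps after it does. The conditional mean number of jumps is therefore at most two. On the remaining histories we use Lemma 2.3 and the Cauchy–Schwarz inequality. Thus

$$kt\le2+\big(\kappa(1+t)\big)^{C_2/2}\big(3t\theta^2e^{-c_1\theta}\big)^{1/2}.$$

For sufficiently small $c_2>0$ the last term tends to zero, which proves (b). □
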